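\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dav}{{d_{\mathrm{av}}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\allowdisplaybreaks

\begin{document}

\title[Global well--posedness of DMNLS]{Global well--posedness of dispersion managed nonlinear Schr\"odinger equations beyond the quintic power}
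\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlocal NLS, dispersion management, global well--posedness, blow--up}

\begin{abstract}
We extend the global theory of the Gabitov--Turitsyn equation on $\R$ with nonlinearities of order $|z|^{p+1}$, averaged against a measure $\mu$. For zero average dispersion, earlier results end at $p=4$. We treat every $p$. For $p\le4$ we prove global well--posedness in $L^2$ when $\mu(I)\lesssim|I|^{p/4}$, a condition which is necessary for a uniformly continuous flow. For $p>4$ we prove global well--posedness in $H^1$ when $\mu=\psi\,dr$ and $\psi^{2/(p+2)}$ is H\"older continuous of order $\frac{p-4}{2(p+2)}$, a condition which is necessary for the exponential bound we obtain. For positive average dispersion and Lipschitz densities we reach the critical power $p=8$ with no restriction on the mass, and show that this is optimal. For non--zero average dispersion and bounded densities we prove global well--posedness for large data below the energy space.
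\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{The Cauchy problem}
This paper concerns global solutions of the dispersion managed nonlinear Schr\"odinger equation
\begin{equation}\label{eq:main}
 i\partial_tu+\dav\partial_x^2u+Q(u)=0,\qquad u(0)=u_0,
\end{equation}
on the real line, where
\[
 Q(f)=\int_\R T_r^{-1}\big(P(T_rf)\big)\,d\mu(r),\qquad T_r=e^{ir\partial_x^2},\qquad P(z)=h(|z|)z .
\]
Here $\dav\in\R$ is the average dispersion, $h$ is real valued, and $\mu$ is a finite non--negative Borel measure. If $\mu$ has a density, we call it $\psi$. The equation goes back to Gabitov and Turitsyn \cite{GT}. Its conserved quantities are the mass $\|u\|^2=\|u\|_{L^2}^2$ and the energy
\[
 E(f)=\frac{\dav}{2}\|f'\|^2-N(f),\qquad N(f)=\iint_{\R^2}V(|T_rf|)\,dx\,d\mu(r),
\]
where $V(a)=\int_0^ah(s)s\,ds$.

The Kerr case $h(a)=a^2$ was treated in \cite{AK,ZGJT}. Our starting point is the work of Choi, Hundertmark, and Lee \cite{CHL} on general nonlinearities. For $h(a)=a^p$ they prove global well--posedness in $L^2$ if $\dav=0$, $p\le4$, and $\psi\in L^1\cap L^{4/(4-p)}$. For $\psi\in L^1\cap L^\infty$ they prove it in $H^1$ if $\dav<0$, or if $\dav>0$ and $p<8$. See \cite[Theorems 1.2 and 1.4]{CHL}.

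The later work on large powers concerns the model density $\psi=\mathbf 1_{[0,1]}$. Choi, Hong, and Lee \cite{CHoL} found blow--up solutions for $\dav>0$ and $p\ge8$. For $\dav\ne0$ and $p\ge4$, Kawakami and Murphy \cite{KM} proved scattering for small data in $H^{s_c}$, where
\[
 s_c=\frac12-\frac2p,
\]
see also \cite{CLL}. Kowalski \cite{Kow} showed for even $p$ that the problem is locally well--posed for $s\ge\max(s_c,0)$ and that the flow is not smooth below $s_c$. For $p>4$ we know of no global well--posedness result for large data when $\dav=0$, and of none below $H^1$ when $\dav\ne0$.

We use the following assumptions on $h$. The first is in force throughout.
\begin{itemize}
\item[\textbf{A1)}] \textbf{Regularity:} $h\in\calC([0,\infty))\cap\calC^1((0,\infty))$ and $\lim_{a\to0}ah'(a)=0$.
\item[\textbf{A2)}] \textbf{Growth of order $p>0$:} $|h(a)|+a|h'(a)|\lesssim1+a^p$.
\item[\textbf{A3)}] \textbf{Coercive potential:} For some $c,C>0$ and one choice of the sign, $\pm V(a)\ge ca^{p+2}-Ca^2$ for all $a\ge0$.
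\item[\textbf{A4)}] \textbf{Subcritical focusing part:} $\limsup_{a\to\infty}a^{-8}\dav h(a)\le0$.
\end{itemize}
For $p\le4$, A1 and A2 are the hypotheses of the $L^2$ theorem of \cite{CHL}. For bounded $\psi$, A1 and A4 are the hypotheses of its $H^1$ theorem. The power $h(a)=a^p$ satisfies A1--A3.

A solution in a space $X$ is a continuous $X$--valued function with
\begin{equation}\label{eq:Duhamel}
 u(t)=T_{\dav t}u_0+i\int_0^tT_{\dav(t-t')}Q(u(t'))\,dt' .
\end{equation}
The problem is \emph{globally well--posed} in $X$ if every $u_0\in X$ has a unique solution on $\R$ and the map $u_0\mapsto u$ is continuous from $X$ to $\calC([-T,T],X)$ for all $T$.

Our first theorem gives the exact condition on $\mu$ for the $L^2$ theory at zero average dispersion.

\begin{theorem}[Global well--posedness in $L^2(\R)$]\label{thm:L2}
Consider the condition
\begin{equation}\label{eq:Frostman}
 \mu(I)\lesssim|I|^{p/4}\quad\text{for all intervals }I .
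\end{equation}
\begin{enumerate}
\item Let $\dav\in\R$ and $0<p\le4$. If A2 and \eqref{eq:Frostman} hold, then \eqref{eq:main} is globally well--posed in $L^2$ and in $H^1$, and any two solutions obey
\[
 \|u(t)-v(t)\|\le e^{C(1+\|u_0\|^p+\|v_0\|^p)|t|}\|u_0-v_0\| .
\]
\item Let $\dav=0$ and $h(a)=a^p$ with $p>0$. Suppose that for some $T>0$ all $u_0\in H^1$ with $\|u_0\|\le2$ have $H^1$ solutions on $[-T,T]$, and that on this set of data $u_0\mapsto u$ is uniformly continuous from $L^2$ to $\calC([-T,T],L^2)$. Then \eqref{eq:Frostman} holds.
\end{enumerate}
\end{theorem}

By H\"older's inequality, $\psi\in L^{4/(4-p)}$ implies \eqref{eq:Frostman}. For $p>4$ only the zero measure satisfies \eqref{eq:Frostman}, so one has to leave $L^2$. When $\dav=0$ the energy does not control $\|\partial_xu\|$. Our main result shows that a global $H^1$ theory exists nevertheless, for every power.

\begin{theorem}[Global well--posedness in $H^1(\R)$ for $\dav=0$]\label{thm:zero}
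Let $\dav=0$ and $p>4$. Consider the condition
\begin{equation}\label{eq:Holder}
 \mu=\psi\,dr,\qquad \big|\psi(r)^{\frac2{p+2}}-\psi(r')^{\frac2{p+2}}\big|\lesssim|r-r'|^{\frac{p-4}{2(p+2)}}\quad\text{for all }r,r'\in\R .
\end{equation}
\begin{enumerate}
\item If A2, A3, and \eqref{eq:Holder} hold, then \eqref{eq:main} is globally well--posed in $H^1$ and
\begin{equation}\label{eq:exp}
 \|\partial_xu(t)\|\le e^{C|t|}\|u_0'\| ,
\end{equation}
where $C$ depends only on $h$, $\psi$, and upper bounds for $\|u_0\|$ and $|E(u_0)|$.
\item Let $h(a)=a^p$. Suppose that \eqref{eq:exp} holds on the interval of existence, with one constant $C$, for all $u_0\in H^1$ with $\|u_0\|\le1$ and $|E(u_0)|\le1$. Then \eqref{eq:Holder} holds.
\end{enumerate}
\end{theorem}

For example, $\psi(r)=(1-r^2)_+^\kappa$ satisfies \eqref{eq:Holder} exactly when $p\le4+4\kappa$. The function $e^{-1/(1-r^2)}\mathbf 1_{(-1,1)}$ satisfies it for all $p$. Regularity of $\psi$ also prevents focusing blow--up.

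\begin{theorem}[Global well--posedness in $H^1(\R)$ for arbitrary $\dav$]\label{thm:any}
Let $\dav\in\R$ and $\mu=\psi\,dr$. Then \eqref{eq:main} is globally well--posed in $H^1$ in either of the following cases.
\begin{enumerate}
\item A2 holds with $4<p\le8$, and $|\psi(r)-\psi(r')|\lesssim|r-r'|^{(p-4)/4}$ for all $r,r'$.
\item $h$ is bounded from above or from below, and $\psi$ is locally absolutely continuous with $|\psi'|\lesssim\psi$.
\end{enumerate}
\end{theorem}

Part (i) needs no sign condition on $h$. It includes the focusing critical power $p=8$ with arbitrary mass, for which blow--up occurs when $\psi=\mathbf 1_{[0,1]}$, see \cite{CHoL}. Part (ii) needs no growth condition. It applies, for instance, to $\dav>0$, $h(a)=e^{a^2}$, and $\psi(r)=e^{-|r|}$. The bound $p\le8$ in part (i) is optimal.

\begin{theorem}[Blow--up for Lipschitz densities]\label{thm:blowup}
Let $\dav>0$ and $h(a)=a^p$. Let $\psi\not\equiv0$ be Lipschitz on $\R$, zero outside $[0,1]$, and concave on $[0,1]$. If $p>8$, then there are Gaussian initial data whose solutions blow up in finite negative time. Hence \eqref{eq:main} is globally well--posed in $H^1$ if and only if $p\le8$.
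\end{theorem}

The last theorem needs no regularity of $\psi$ and applies to the model density.

\begin{theorem}[Global well--posedness below $H^1(\R)$ for $\dav\ne0$]\label{thm:low}
Let $\dav\ne0$ and $\psi\in L^1\cap L^\infty$. Assume A2 with $p>4$, and A4. Then \eqref{eq:main} is globally well--posed in $H^s$ for $s_p\le s<1$, where
\[
 s_p=\frac{p-4}{p-2}\quad\text{if }p\le8,\qquad s_p=\frac{p-6}{p-5}\quad\text{if }p\ge8 .
\]
\end{theorem}

\begin{remarks}
(i) For $h(a)=a^p$ with $p>4$, Theorem \ref{thm:low} covers the whole range of the $H^1$ theorem of \cite{CHL}, that is, $p<8$ for $\dav>0$ and all $p$ for $\dav<0$. The exponent $s_p$ tends to $0$ as $p\to4$. We do not reach $s_c$, and the range $s_c\le s<s_p$ remains open.

(ii) Theorem \ref{thm:zero} shows that \eqref{eq:Holder} is necessary for \eqref{eq:exp}. We do not claim that it is necessary for global existence. In particular, we do not decide whether solutions can blow up when $\dav=0$, $p>4$, and $\psi=\mathbf 1_{[0,1]}$.
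\end{remarks}

\subsection{The connection to nonlinear optics}
Let $d_0$ be the periodic, mean zero part of the dispersion of a fiber, and $D(t)=\int_0^td_0$. Then $\mu$ is the distribution of the values of $D$ over one period, see \cite[Section 1.2]{CHL}.

Suppose that $d_0$ is $\calC^1$ and has only simple zeros, as for a sinusoidal profile. The critical points of $D$ are then non--degenerate, so $\mu(I)\lesssim|I|^{1/2}$. Moreover $\mu(I)\gtrsim|I|^{1/2}$ for short intervals with right endpoint $\max D$. The second bound excludes $\psi\in L^2$. Thus, for $\dav=0$, the Kerr nonlinearity with such a profile lies just outside the scope of \cite{CHL}. Theorem \ref{thm:L2} covers it, and shows that $p=2$ is the largest power with a uniformly continuous flow in $L^2$.

If $d_0$ is bounded, then $\psi$ is bounded away from zero on its support. The relevant results are then Theorems \ref{thm:L2} and \ref{thm:low}. The continuous, compactly supported densities in the other theorems correspond to integrable but unbounded profiles. The densities in Theorem \ref{thm:any}(ii) have unbounded support and do not come from periodic profiles.

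\medskip
The paper proceeds as follows. Section \ref{sec:estimates} contains the nonlinear bounds, the main one being Proposition \ref{prop:key}. Section \ref{sec:local} treats the local theory. In Section \ref{sec:conservation} we show that the rate of change of the kinetic energy is the pairing of $\mu$ with a derivative in $r$, which explains why regularity of $\psi$ helps. Global existence is proved in Sections \ref{sec:global} and \ref{sec:low}. The two converse statements and the blow--up result are proved in Section \ref{sec:optimal}.

\section{Nonlinear estimates}\label{sec:estimates}

We write $\la f_1,f_2\ra=\int\overline{f_1}f_2\,dx$ and $\|f\|_{H^s}^2=\|f\|^2+\|f\|_{\dot H^s}^2$, and often use $\|f\|_{L^\infty}^2\le\|f\|\|f'\|$. We set
\[
 q=p+2,\qquad \|f\|_\mu=\Big(\iint_{\R^2}|T_rf|^q\,dx\,d\mu(r)\Big)^{1/q},
\]
and, when $p>4$,
\[
 \alpha=\frac{p-4}{4},\qquad \beta=\frac{2\alpha}{q}=\frac12-\frac3q .
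\]
For $\ell>0$ the operator $e^{\ell\partial_x^2}$ is a convolution in $x$ with a probability density. Hence it is a contraction for $\|\cdot\|_\mu$. By A1, the map $P$ is $\calC^1$ on $\C=\R^2$, with $|DP(z)|\le|h(|z|)|+|z||h'(|z|)|$.

The following linear estimates are classical. The first is the Strichartz inequality combined with Sobolev embedding \cite{Caz}. The other two are the local smoothing and maximal function estimates \cite{KPV}.

\begin{lemma}\label{lem:linear}
For $6\le b<\infty$,
\begin{gather}
 \|T_rf\|_{L^b(\R^2)}\lesssim\|f\|_{\dot H^{1/2-3/b}},\label{eq:Str}\\
 \sup_x\int_\R|T_rf(x)|^2dr\lesssim\|f\|_{\dot H^{-1/2}}^2,\qquad
 \int_\R\sup_r|T_rf(x)|^4dx\lesssim\|f\|_{\dot H^{1/4}}^4 .\label{eq:KPV}
\end{gather}
\end{lemma}

Strichartz estimates for measures in time with a growth condition were obtained by Lee, Lee, and Roncal \cite{LLR}. We need a truncated version and include its proof.

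\begin{lemma}\label{lem:measure}
Let $p>0$ and $\ell\ge0$. Let $F(\ell)$ be the supremum of $\mu(I)|I|^{-p/4}$ over compact intervals of positive length at least $\ell$. Then
\[
 \|e^{\ell\partial_x^2}f\|_\mu^q\le C_p\,F(\ell)\|f\|^q .
\]
\end{lemma}

\begin{proof}
Assume $F(\ell)<\infty$. By the $TT^*$ argument it suffices to show that the operator with kernel $e^{(2\ell+i(r-r'))\partial_x^2}$ has norm $\lesssim F(\ell)^{2/q}$ from $L^{q'}(dx\,d\mu)$ to $L^q(dx\,d\mu)$. Interpolation between the $L^2$ bound and the dispersive bound gives
\[
 \|e^{(2\ell+i(r-r'))\partial_x^2}\|_{L^{q'}\to L^q}\lesssim(\ell+|r-r'|)^{-p/(2q)} .
\]
Let $R$ be the non--decreasing map which sends Lebesgue measure on $(0,\mu(\R))$ to $\mu$. For $y<y'$, $r=R(y)$, and $r'=R(y')$ we have
\[
 y'-y\le\mu([r,r'])\le F(\ell)(\ell+|r-r'|)^{p/4}.
\]
In the variables $y,y'$ the kernel is therefore $\lesssim F(\ell)^{2/q}|y-y'|^{-2/q}$, and the Hardy--Littlewood--Sobolev inequality applies.
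\end{proof}

We define $Q(f)$ by $\la\varphi,Q(f)\ra=\iint\overline{T_r\varphi}\,P(T_rf)\,dx\,d\mu$ for $\varphi\in L^2$.

\begin{lemma}\label{lem:Lip}
We have $\|Q(f_1)-Q(f_2)\|\le L\|f_1-f_2\|$ in each of the following cases.
\begin{enumerate}
\item $\|f_1\|_{H^1},\|f_2\|_{H^1}\le R$, with $L=\mu(\R)\sup_{|z|\le R}|DP(z)|$.
\item A2 and \eqref{eq:Frostman} hold, with $L=C(1+\|f_1\|^p+\|f_2\|^p)$.
\item A2 holds, $p>4$, and $\psi\in L^1\cap L^\infty$, with $L=C(1+\|f_1\|_{\dot H^{s_c}}^p+\|f_2\|_{\dot H^{s_c}}^p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\|T_rf\|_{L^\infty}\le\|f\|_{H^1}$. Under A2,
\begin{equation}\label{eq:pointwise}
 |P(z_1)-P(z_2)|\lesssim(1+|z_1|^p+|z_2|^p)|z_1-z_2| .
\end{equation}
The constant term is handled by unitarity of $T_r$. It remains to estimate
\[
 \iint|T_rf|^p|T_r(f_1-f_2)||T_r\varphi|\,dx\,d\mu\quad\text{for }f=f_1,f_2 .
\]
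In case (ii) this is at most $\|f\|_\mu^p\|f_1-f_2\|_\mu\|\varphi\|_\mu$, and we use Lemma \ref{lem:measure} with $\ell=0$. In case (iii) it is
\begin{equation}\label{eq:Holder3}
 \lesssim\|T_rf\|_{L^{3p/2}}^p\|T_r(f_1-f_2)\|_{L^6}\|T_r\varphi\|_{L^6}\lesssim\|f\|_{\dot H^{s_c}}^p\|f_1-f_2\|\|\varphi\|
\end{equation}
by \eqref{eq:Str}.
\end{proof}

The map $w\mapsto P(w)$ is continuous on $H^1$. For a curve $w$ which is continuous in $H^1$ and $\calC^1$ in $H^{-1}$, the fundamental theorem of calculus on the segment from $w(t)$ to $w(t+\veps)$ therefore gives
\begin{equation}\label{eq:chain}
 \frac{d}{dt}\int_\R V(|w|)\,dx=\re\la P(w),\partial_tw\ra .
\end{equation}
In particular, for $f\in H^1$ the function $G_f(r)=\int V(|T_rf|)\,dx$ is $\calC^1$ and bounded, with bounded derivative
\begin{equation}\label{eq:Gprime}
 G_f'(r)=-\re\la\partial_xP(T_rf),iT_rf'\ra .
\end{equation}

We now bound the pairing of $G_f'$ with $\psi$. We extend both functions to a half plane and write the pairing as the integral of a Jacobian. This device is familiar from the work of Brezis and Nguyen \cite{BN}. Here $G_f$ is extended by applying the heat flow to $f$, which does not increase $\|f\|_\mu$.

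\begin{proposition}\label{prop:key}
Assume A2 with $p>4$, and \eqref{eq:Holder}. Then for all $f\in H^1$
\begin{equation}\label{eq:key}
 \Big|\int_\R G_f'\,\psi\,dr\Big|\lesssim\big(1+\|f\|^p+\|f\|_\mu^p\big)\|f'\|^2 .
\end{equation}
If instead $4<p\le8$ and $|\psi(r)-\psi(r')|\lesssim|r-r'|^\alpha$, then \eqref{eq:key} holds without the term $\|f\|_\mu^p$.
\end{proposition}

\begin{proof}
A smooth cutoff in the amplitude splits $h$ into two parts, one with $|DP|\lesssim1$ and one with $|DP(z)|\lesssim|z|^p$. By \eqref{eq:Gprime}, the first part contributes $O(\|f'\|^2)$. So we may assume $|DP(z)|\lesssim|z|^p$. For $r\in\R$ and $\ell\ge0$ set
\[
 W=e^{(\ell+ir)\partial_x^2}f,\qquad \calG(r,\ell)=\int_\R V(|W|)\,dx .
\]
We have $\partial_\ell W=\partial_x^2W$ and $\partial_rW=i\partial_x^2W$. So \eqref{eq:chain} shows that $\calG$ is $\calC^1$ on the closed half plane, and
\begin{equation}\label{eq:gradG}
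 |\nabla\calG(r,\ell)|\lesssim\int_\R|W|^p|\partial_xW|^2\,dx .
\end{equation}

Fix $\varphi\in\calC_c^\infty((-1,1))$ with integral one, and let $\Psi(r,\ell)=\int\psi(r-\ell y)\varphi(y)\,dy$. The functions $\ell\partial_r\Psi$ and $\ell\partial_\ell\Psi$ are given by the same formula with $\varphi'$ and $-(y\varphi)'$ in place of $\varphi$. Both of these have integral zero, so
\[
 |\nabla\Psi(r,\ell)|\lesssim\ell^{-1}\sup_{|y|\le\ell}|\psi(r+y)-\psi(r)| .
\]
Condition \eqref{eq:Holder} says that $\psi^{2/q}$ is H\"older continuous of order $\beta$. The mean value theorem for $a\mapsto a^{q/2}$ then yields
\begin{equation}\label{eq:gradPsi}
 |\nabla\Psi(r,\ell)|\lesssim\ell^{\beta-1}\big(\psi(r)^{p/q}+\ell^{\beta p/2}\big).
\end{equation}
Under the alternative hypothesis, $|\nabla\Psi|\lesssim\ell^{\alpha-1}=\ell^{\beta-1+\beta p/2}$. This is \eqref{eq:gradPsi} without the first term.

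Put $B(\ell)=\int\Psi\,\partial_r\calG\,dr=-\int\partial_r\Psi\,\calG\,dr$ for $\ell>0$. All derivatives of $\Psi$ are integrable in $r$, while $\calG$ and $\nabla\calG$ are bounded. Differentiating the second expression and integrating by parts gives
\[
 B'(\ell)=\int_\R\big(\partial_\ell\Psi\,\partial_r\calG-\partial_r\Psi\,\partial_\ell\calG\big)\,dr .
\]
As $\ell\to0$ we have $\Psi(\cdot,\ell)\to\psi$ in $L^1$, so $B(\ell)\to\int G_f'\psi\,dr$. As $\ell\to\infty$, \eqref{eq:gradG} gives $|B(\ell)|\lesssim\|f\|_{H^1}^p\|e^{\ell\partial_x^2}f'\|^2\to0$. By \eqref{eq:gradG}, \eqref{eq:gradPsi}, and H\"older's inequality in $(x,r)$, it follows that
\[
 \Big|\int G_f'\psi\,dr\Big|\lesssim\int_0^\infty\ell^{\beta-1}\Big(\|e^{\ell\partial_x^2}f\|_\mu^p+\ell^{\beta p/2}\|W\|_{L^q(\R^2)}^p\Big)\|\partial_xW\|_{L^q(\R^2)}^2\,d\ell .
\]
We have $\|e^{\ell\partial_x^2}f\|_\mu\le\|f\|_\mu$, and \eqref{eq:Str} gives $\|W\|_{L^q}\lesssim\|e^{\ell\partial_x^2}f\|_{\dot H^\beta}\lesssim\ell^{-\beta/2}\|f\|$. Using \eqref{eq:Str} once more,
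\[
 \int_0^\infty\ell^{\beta-1}\|\partial_xW\|_{L^q}^2\,d\ell\lesssim\int_\R|\xi|^{2+2\beta}|\widehat f(\xi)|^2\int_0^\infty\ell^{\beta-1}e^{-2\ell\xi^2}\,d\ell\,d\xi=2^{-\beta}\Gamma(\beta)\|f'\|^2 .
\]
Both claims follow.
\end{proof}

\section{Local existence and continuous dependence}\label{sec:local}

As in \cite{CHL}, we follow Kato \cite{Kato} and contract in the $L^2$ metric.

\begin{proposition}\label{prop:local}
Let $\dav\in\R$. Let $X=H^1$, or $X=L^2$ in case {\rm(ii)} of Lemma \ref{lem:Lip}, or $X=H^s$ with $s_c\le s<1$ in case {\rm(iii)}. Every $u_0\in X$ has a unique maximal solution in $X$, which depends continuously on $u_0$. If an endpoint of its interval of existence is finite, then $\|u(t)\|_X\to\infty$ there.
\end{proposition}

\begin{proof}
Let $\tau_b$ be translation by $b$. It commutes with $Q$, so
\[
 \|\tau_bQ(f)-Q(f)\|\le L\|\tau_bf-f\|,
\]
with $L$ from Lemma \ref{lem:Lip}. Recall that $\|f'\|=\sup_b|b|^{-1}\|\tau_bf-f\|$, and that $\|f\|_{\dot H^s}^2=c_s\int\|\tau_bf-f\|^2|b|^{-1-2s}db$ for $0<s<1$. Since $Q(0)=0$, we obtain
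\begin{equation}\label{eq:tame}
 \|Q(f)\|_{H^s}\le L\|f\|_{H^s}\qquad\text{for }0\le s\le1,
\end{equation}
where $L$ is the constant of any applicable case of Lemma \ref{lem:Lip} with $f_1=f_2=f$.

Let $\|u_0\|_X\le R$, and let $L$ be a Lipschitz constant on the ball of radius $2R$ in $X$. The set of $u\in\calC([-T,T],L^2)$ with $\sup_t\|u(t)\|_X\le2R$ is complete in the metric of $\calC([-T,T],L^2)$. For $TL\le1/2$ the right side of \eqref{eq:Duhamel} is a contraction on it. By \eqref{eq:Duhamel} and \eqref{eq:tame}, the fixed point is continuous in $X$. Since $T$ depends only on $R$, the blow--up alternative follows. For two solutions in the ball, Gronwall's inequality gives
\begin{equation}\label{eq:diff}
 \|u(t)-v(t)\|\le e^{L|t|}\|u_0-v_0\| .
\end{equation}
This proves uniqueness, and continuous dependence for $X=L^2$.

Let $u_n(0)\to u(0)$ in $X$. Then $u_n\to u$ in $\calC([-T,T],L^2)$. If $0<s<1$, apply \eqref{eq:diff} to a solution and its translate to get
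\[
 \sup_t\|(\tau_b-1)(u_n-u)(t)\|\le e^{LT}\big(\|(\tau_b-1)u_n(0)\|+\|(\tau_b-1)u(0)\|\big).
\]
The left side tends to zero for each $b$, and the right side converges in $L^2(|b|^{-1-2s}db)$. The generalized dominated convergence theorem gives $u_n\to u$ in $\calC([-T,T],H^s)$. For $s=1$ we use
\[
 \|\partial_x(Q(f_1)-Q(f_2))\|\le L\|f_1'-f_2'\|+\mu(\R)\sup_r\|DP(T_rf_1)-DP(T_rf_2)\|_{L^\infty}\|f_2'\| .
\]
On bounded subsets of $H^1$ the supremum tends to zero uniformly as $\|f_1-f_2\|\to0$. So $Q$ is continuous on $H^1$, and Gronwall's inequality gives $u_n\to u$ in $\calC([-T,T],H^1)$.
\end{proof}

\section{Mass, energy, and kinetic energy}\label{sec:conservation}

Since $Q$ is continuous on $H^1$, the argument for \eqref{eq:chain} also gives
\begin{equation}\label{eq:chainN}
 \frac d{dt}N(w)=\re\la Q(w),\partial_tw\ra
\end{equation}
for the same class of curves. We differentiate quadratic quantities in the interaction picture, as in \cite[Section 5]{CHL}.

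\begin{proposition}\label{prop:identity}
The solutions of Proposition \ref{prop:local} conserve the mass. Solutions in $H^1$ conserve the energy and satisfy
\begin{equation}\label{eq:kinetic}
 \frac d{dt}\|\partial_xu(t)\|^2=2\int_\R G_{u(t)}'(r)\,d\mu(r).
\end{equation}
\end{proposition}

\begin{proof}
The function $T_{-\dav t}u(t)$ is $\calC^1$ in $L^2$, with derivative $iT_{-\dav t}Q(u)$. Hence $\frac d{dt}\|u\|^2=2\re\la u,iQ(u)\ra$, which vanishes because $\la u,Q(u)\ra$ is real. For an $H^1$ solution the same function is $\calC^1$ in $H^1$. Therefore
\[
 \frac d{dt}\|\partial_xu\|^2=2\re\la\partial_xu,i\partial_xQ(u)\ra=-2\re\la\partial_xQ(u),i\partial_xu\ra ,
\]
which is \eqref{eq:kinetic} by \eqref{eq:Gprime}. Finally, \eqref{eq:chainN} gives
\[
 \frac d{dt}N(u)=\re\la Q(u),i\dav\partial_x^2u\ra=\dav\int G_u'\,d\mu ,
\]
so $E(u)$ is constant.
\end{proof}

\section{Global existence}\label{sec:global}

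By Proposition \ref{prop:local} it suffices to bound $\|u(t)\|_X$ on bounded time intervals.

\begin{proof}[Proof of Theorem \ref{thm:L2}{\rm(i)}]
Mass conservation gives global existence in $L^2$, and keeps the constant in Lemma \ref{lem:Lip}(ii) fixed along the flow. Then \eqref{eq:diff} is the stated estimate. With \eqref{eq:tame} and Gronwall's inequality we also get a bound in $H^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}{\rm(i)}]
Since $\dav=0$, the quantity $N(u)=-E(u)$ is conserved. By A3,
\[
 \|u(t)\|_\mu^q\lesssim|E(u_0)|+\|u_0\|^2 .
\]
Now \eqref{eq:kinetic} and \eqref{eq:key} give $\big|\frac d{dt}\|\partial_xu\|^2\big|\le2C\|\partial_xu\|^2$ with $C$ as in the statement. This proves \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
In case (i), the second part of Proposition \ref{prop:key} and \eqref{eq:kinetic} give
\[
 \Big|\frac d{dt}\|\partial_xu\|^2\Big|\lesssim(1+\|u_0\|^p)\|\partial_xu\|^2 .
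\]
In case (ii) we have $|V(a)|\le\pm V(a)+Ca^2$ for one choice of the sign. Since $\psi\in W^{1,1}$, we may integrate by parts in \eqref{eq:kinetic}. With energy conservation this gives
\[
 \Big|\frac d{dt}\|\partial_xu\|^2\Big|\lesssim\int|G_u|\psi\,dr\lesssim|N(u)|+\|u_0\|^2\le\frac{|\dav|}2\|\partial_xu\|^2+|E(u_0)|+\|u_0\|^2 .
\]
In both cases Gronwall's inequality concludes the proof.
\end{proof}

\section{Global existence below the energy space}\label{sec:low}

We prove Theorem \ref{thm:low} with an almost conserved energy, following the idea of the $I$--method \cite{CKSTT}. As in \cite{KVZ}, we measure regularity by a family of quadratic forms built from resolvents. Local smoothing in the averaging variable $r$ makes the error small, and only one derivative of $P$ is needed.

For $\lambda\ge1$ let $I_\lambda=(1-\lambda^{-2}\partial_x^2)^{-1}$ and
\[
 \calK_\lambda(f)=\int_\R\frac{\lambda^2\xi^2}{\lambda^2+\xi^2}|\widehat f(\xi)|^2d\xi,\qquad
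 \calE_\lambda(f)=\frac\dav2\calK_\lambda(f)-N(I_\lambda f).
\]
Let $u$ be a solution in $H^s$ under the hypotheses of Theorem \ref{thm:low}. Put
\[
 v=I_\lambda u,\qquad z=u-v=-\lambda^{-2}\partial_x^2v,\qquad \calX_\lambda=1+\calK_\lambda(u).
\]
Comparing Fourier multipliers, we see that $\|v\|\le\|u_0\|$ and
\begin{equation}\label{eq:multipliers}
 \|\partial_xv\|^2,\quad\lambda^2\|z\|^2,\quad\lambda^3\|z\|_{\dot H^{-1/2}}^2\ \le\ \calK_\lambda(u).
\end{equation}
In this section constants may depend on $\|u_0\|_{H^s}$, but not on $\lambda$ or on time. Let $\nu=\max\{\frac{p-2}2,p-5\}$, so that $s_p=1-1/\nu$. Note that $s_p>s_c$.

\begin{lemma}\label{lem:almost}
At all times at which $\|z\|_{\dot H^{s_c}}\le1$,
\[
 \Big|\frac d{dt}\calE_\lambda(u)\Big|\lesssim\big(1+\lambda^{-1}\calX_\lambda^{\nu/2}\big)\calX_\lambda .
\]
\end{lemma}

\begin{proof}
Since $\calK_\lambda(u)=\lambda^2\la u,(1-I_\lambda)u\ra$, the interaction picture gives $\frac d{dt}\calK_\lambda(u)=2\lambda^2\re\la z,iQ(u)\ra$. The curve $v$ is continuous in $H^2$ and $\calC^1$ in $L^2$, with $\partial_tv=-i\dav\lambda^2z+iI_\lambda Q(u)$. We apply \eqref{eq:chainN} to it and use that $\la I_\lambda Q(v),Q(v)\ra$ is real. The result is
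\begin{equation}\label{eq:dE}
 \frac d{dt}\calE_\lambda(u)=\re\big\la\dav\lambda^2z-I_\lambda Q(v),\ i(Q(u)-Q(v))\big\ra .
\end{equation}
By \eqref{eq:pointwise}, the term containing $\lambda^2z$ is
\[
 \lesssim\lambda^2\iint\big(1+|T_rv|^p+|T_rz|^p\big)|T_rz|^2\,dx\,\psi\,dr .
\]
The first and third summands contribute $\lesssim\lambda^2\|z\|^2\le\calX_\lambda$, by unitarity and \eqref{eq:Holder3}. For the second, the maximal estimate in \eqref{eq:KPV} gives
\[
 \int\sup_r|T_rv|^p\,dx\lesssim(\|v\|\|\partial_xv\|)^{\frac{p-4}2}\|v\|_{\dot H^{1/4}}^4\lesssim\calX_\lambda^{\frac{p-2}4}.
\]
With local smoothing and \eqref{eq:multipliers}, the second summand thus contributes
\[
 \lesssim\lambda^2\calX_\lambda^{\frac{p-2}4}\|z\|_{\dot H^{-1/2}}^2\le\lambda^{-1}\calX_\lambda^{\frac{p-2}4}\calX_\lambda .
\]
Finally, interpolation gives $\|v\|_{\dot H^{s_c}}^p+\|u\|_{\dot H^{s_c}}^p\lesssim\calX_\lambda^{(p-4)/4}$. By Lemma \ref{lem:Lip}(iii), the other term in \eqref{eq:dE} is at most
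\[
 \|Q(v)\|\,\|Q(u)-Q(v)\|\lesssim\calX_\lambda^{\frac{p-4}2}\|z\|\le\lambda^{-1}\calX_\lambda^{\frac{p-5}2}\calX_\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
We consider positive times. Suppose that $u$ exists on $[0,T)$ with $T<\infty$. Let $\sigma$ be the sign of $\dav$. By A4, $\sigma V(a)\le\veps a^{10}+C_\veps a^2$ for every $\veps>0$. So \eqref{eq:Str} with $b=10$ gives $\sigma N(v)\le C\veps\|v\|^8\|\partial_xv\|^2+C_\veps'\|v\|^2$. For small $\veps$ we obtain
\[
 \calX_\lambda\lesssim1+|\calE_\lambda(u)| .
\]
Also $|N(I_\lambda u_0)|\lesssim1$, by \eqref{eq:Str} with $b=q$, because $\beta<s$. Hence $|\calE_\lambda(u_0)|\lesssim\calX_\lambda(0)$.

For $\Lambda\ge1$ define $S(t)=\sup_{\lambda\ge\Lambda}\lambda^{2s-2}\calX_\lambda(t)$. We have
\[
 \lambda^{2s-2}\frac{\lambda^2\xi^2}{\lambda^2+\xi^2}\le|\xi|^{2s},
\]
and the left side tends to zero as $\lambda\to\infty$. Thus $S$ is continuous on $[0,T)$, and $S(0)\to0$ as $\Lambda\to\infty$ by dominated convergence.

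Suppose that $S\le1$ on $[0,t_0]$. On this interval, for all $\lambda\ge\Lambda$,
\[
 \int_{|\xi|\ge\lambda}|\widehat u|^2d\xi\le2\lambda^{-2}\calK_\lambda(u)\le2\lambda^{-2s},\qquad\|z\|\le\lambda^{-s}.
\]
Summing the first bound over dyadic multiples of $\lambda$, and using the second for $|\xi|\le\lambda$, we get $\|z\|_{\dot H^{s_c}}\lesssim\lambda^{s_c-s}$. So $\|z\|_{\dot H^{s_c}}\le1$ if $\Lambda$ is large. Since $s\ge s_p$, we also have $\lambda^{-1}\calX_\lambda^{\nu/2}\le\lambda^{\nu(1-s)-1}\le1$. Lemma \ref{lem:almost} now yields
\[
 \calX_\lambda(t)\le C\calX_\lambda(0)+C\int_0^t\calX_\lambda(t')\,dt'\qquad\text{for }0\le t\le t_0,\ \lambda\ge\Lambda .
\]
Hence $S\le Ce^{CT}S(0)$ on $[0,t_0]$, with $C\ge1$ independent of $\Lambda$ and $t_0$. Choose $\Lambda$ so large that $Ce^{CT}S(0)\le1/2$. By continuity, $S\le1$ on all of $[0,T)$.

Splitting $u=v+z$ with $\lambda=\Lambda$, we see that $\|u(t)\|_{\dot H^{s_c}}$ is bounded on $[0,T)$. By Lemma \ref{lem:Lip}(iii), \eqref{eq:tame}, and Gronwall's inequality, $\|u(t)\|_{H^s}$ is bounded too. So $T$ is not the maximal time of existence.
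\end{proof}

\section{Optimality of the assumptions}\label{sec:optimal}

In this section $h(a)=a^p$, so that $N(f)=q^{-1}\|f\|_\mu^q$. We test with the Gaussians $\gamma_\ell(x)=(2\pi\ell)^{-1/4}e^{-x^2/(4\ell)}$. They satisfy
\begin{equation}\label{eq:Gauss}
 \|\gamma_\ell\|=1,\qquad\|\gamma_\ell'\|^2=\frac1{4\ell},\qquad G_{\gamma_\ell}(r)=c_p\,\ell^{-p/4}\Big(1+\frac{r^2}{\ell^2}\Big)^{-p/4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:L2}{\rm(ii)}]
We first claim that for each $\veps>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:equi}
 \|u(t)-u(0)\|\le\veps\quad\text{for }0\le t\le\delta
\end{equation}
for all $H^1$ solutions with $\|u(0)\|\le1$. Indeed, since $\dav=0$, the function $a\,u(a^pt-T/2)$ is a solution for $a\ge1$ close to $1$. Its initial datum is $a\,u(-T/2)$. Compare it at time $T/2$ with the solution for $a=1$. Uniform continuity shows that $\|a\,u((a^p-1)T/2)-u(0)\|\to0$ as $a\downarrow1$, uniformly in $u$. This gives \eqref{eq:equi}.

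Suppose now that \eqref{eq:Frostman} fails. The function $F$ of Lemma \ref{lem:measure} is non--increasing, finite for $\ell>0$, and unbounded as $\ell\to0$. So there are intervals $J_n$, with centers $r_n$ and lengths $\ell_n$, such that
\[
 \mu(J_n)\ell_n^{-p/4}\ge\tfrac12F(\ell_n)\to\infty .
\]
Let $f_n=T_{-r_n}\gamma_{2\ell_n}=2^{1/4}e^{\ell_n\partial_x^2}T_{-r_n}\gamma_{\ell_n}$, and let $u_n$ be the solution with datum $f_n$. By \eqref{eq:Gauss}, $\|f_n\|_\mu^q\gtrsim F(\ell_n)$.

For $0<\tau<1$ put $S_n=e^{\tau\ell_n\partial_x^2}$. Enlarging intervals shows that $F(\tau\ell)\le\tau^{-p/4}F(\ell)$. Lemma \ref{lem:measure} and \eqref{eq:equi} therefore give, for $0\le t\le\delta$,
\[
 \|S_nf_n-f_n\|_\mu\le C\tau\|f_n\|_\mu,\qquad\|S_n(u_n(t)-f_n)\|_\mu\le C\tau^{-\frac p{4q}}\veps\|f_n\|_\mu .
\]
Since $S_n$ is a contraction for $\|\cdot\|_\mu$,
\[
 \|u_n(t)+f_n\|_\mu\ge\|S_n(u_n(t)+f_n)\|_\mu\ge\big(2-2C\tau-C\tau^{-\frac p{4q}}\veps\big)\|f_n\|_\mu .
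\]
Energy conservation gives $\|u_n(t)\|_\mu=\|f_n\|_\mu$. By Clarkson's inequality,
\[
 \|u_n(t)-f_n\|_\mu^q\le2^q\|f_n\|_\mu^q-\|u_n(t)+f_n\|_\mu^q .
\]
Fix first $\tau$ and then $\veps$ small, independently of $n$. We obtain $\|u_n(t)-f_n\|_\mu\le\frac12\|f_n\|_\mu$ on $[0,\delta]$. On this interval, by H\"older's inequality,
\[
 \frac d{dt}\im\la f_n,u_n\ra=\|u_n\|_\mu^q+\re\la f_n-u_n,Q(u_n)\ra\ge\tfrac12\|f_n\|_\mu^q .
\]
Integration gives $1\ge\frac\delta2\|f_n\|_\mu^q$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}{\rm(ii)}]
Differentiating \eqref{eq:exp} at $t=0$ from both sides and using \eqref{eq:kinetic}, we get
\begin{equation}\label{eq:test}
 \Big|\int G_f'\,d\mu\Big|\le C\|f'\|^2\quad\text{whenever }\|f\|\le1,\ N(f)\le1 .
\end{equation}
Let $k_\ell(r)=c\,\ell^{2\alpha+1}(\ell^2+r^2)^{-p/4}$, with $c$ chosen so that $\int k_\ell=1$. Set
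\[
 \Psi(r,\ell)=(\mu*k_\ell)(r),\qquad\Phi=\Psi+\ell^\alpha .
\]
For $f=\sqrt m\,T_{-r}\gamma_\ell$, formula \eqref{eq:Gauss} gives, with a constant $c'>0$,
\[
 N(f)=c'm^{q/2}\ell^{-\alpha}\Psi(r,\ell),\qquad\int G_f'\,d\mu=-c'm^{q/2}\ell^{-\alpha}\partial_r\Psi(r,\ell).
\]
The choice $m^{q/2}=\min(1,1/c')\,\ell^\alpha/\Phi(r,\ell)$ is admissible in \eqref{eq:test}. It yields
\begin{equation}\label{eq:dr}
 |\partial_r\Psi|\lesssim\ell^{\alpha-1}m^{-p/2}\lesssim\ell^{\beta-1}\Phi^{p/q}.
\end{equation}

Next we prove the same bound for $\partial_\ell\Psi$. The kernel $k_\ell$ is a Poisson kernel of the type used by Caffarelli and Silvestre \cite{CS}. Direct differentiation shows that
\begin{equation}\label{eq:CS}
 \partial_r^2\Psi+\ell^{2\alpha}\partial_\ell\big(\ell^{-2\alpha}\partial_\ell\Psi\big)=0\qquad\text{for }\ell>0 .
\end{equation}
The function $\partial_r\Psi$ solves the same equation, which is invariant under dilations. On the disc of radius $\ell/2$ around $(r,\ell)$, the form of the kernel shows that $\Phi$ is comparable to $\Phi(r,\ell)$. The interior gradient estimate for elliptic equations and \eqref{eq:dr} thus give $|\partial_r^2\Psi|\lesssim\ell^{\beta-2}\Phi^{p/q}$.

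We have $|\partial_\ell\Psi|\lesssim\ell^{-2}$, so we can integrate \eqref{eq:CS} from $\ell$ to infinity. Moreover, $\Phi(r,\ell')\le(\ell'/\ell)^{2\alpha+1}\Phi(r,\ell)$ for $\ell'\ge\ell$. Substituting $\ell'=\ell y$, we find
\[
 |\partial_\ell\Psi(r,\ell)|\lesssim\ell^{\beta-1}\Phi(r,\ell)^{p/q}\int_1^\infty y^{-2\alpha+\beta-2+(2\alpha+1)p/q}\,dy .
\]
The exponent equals $-1-\beta-2/q$, so the integral converges. Also $\ell^{\alpha-1}\le\ell^{\beta-1}\Phi^{p/q}$. Altogether,
\[
 |\nabla(\Phi^{2/q})|\lesssim\ell^{\beta-1}.
\]
Hence $\Phi(\cdot,\ell)^{2/q}$ converges uniformly to a function $\theta$ as $\ell\to0$. Join $(r,0)$ to $(r',0)$ by two vertical segments and a horizontal segment at height $|r-r'|$. Integration along this path gives $|\theta(r)-\theta(r')|\lesssim|r-r'|^\beta$. Since $\Phi(\cdot,\ell)\to\mu$ in the sense of distributions, $\mu=\theta^{q/2}dr$. This is \eqref{eq:Holder}.
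\end{proof}

For the blow--up result we use the variance, whose derivative was computed in \cite{CHoL} for $\psi=\mathbf 1_{[0,1]}$. Instead of differentiating it twice, we divide it by the kinetic energy.

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Global well--posedness for $p\le8$ follows from Theorems \ref{thm:L2}(i) and \ref{thm:any}(i). Let $p>8$ and $\Sigma=\{f\in H^1:xf\in L^2\}$, with its natural norm. Recall that $T_rx=(x+2ir\partial_x)T_r$. Since $\psi$ has compact support, $Q$ is locally Lipschitz on $\Sigma$, and $\|Q(f)\|_\Sigma\lesssim\|f\|_{H^1}^p\|f\|_\Sigma$. So an $H^1$ solution with $0\ne u_0\in\Sigma$ is continuous in $\Sigma$ on its whole interval of existence. Put
\[
 \calV=\|xu\|^2,\qquad K=\|\partial_xu\|^2,\qquad\rho=\sqrt{\calV/(4K)}>0 .
\]
The interaction picture gives
\[
 \dot\calV=2\re\la xu,-2i\dav\partial_xu+ixQ(u)\ra .
\]
Let $w=T_ru$ and $J=x+2ir\partial_x$. We have $\la w,P(w)\ra=qG_u$ and $\re\la x\partial_xw,P(w)\ra=-G_u$. With \eqref{eq:Gprime}, expansion of the product gives
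\[
 \re\la Jw,iJP(w)\ra=2pr\,G_u+4r^2G_u' .
\]
We integrate by parts in $r$, here and in \eqref{eq:kinetic}, and obtain
\[
 \dot\calV\ge-4\dav\sqrt{\calV K}+\int\big(4(p-4)r\psi-8r^2\psi'\big)G_u\,dr,\qquad\dot K=-2\int\psi'G_u\,dr .
\]
Consequently,
\begin{equation}\label{eq:rho}
 \frac d{dt}\rho^2\ge-2\dav\rho+\frac1K\int_0^1\big((p-4)r\psi+2(\rho^2-r^2)\psi'\big)G_u\,dr .
\end{equation}

Since $p>8$, there are $\veps,\delta>0$ with $\sqrt{2(1-\veps)(p-6)}=2+\delta$. By concavity, $\psi'\le\psi/r$ almost everywhere on $(0,1)$. Both $\psi'(r)$ and $\psi(r)/r$ tend to $\psi'(0+)\in(0,\infty)$ as $r\downarrow0$. So there is $\rho_0>0$ with $\psi'\ge(1-\veps)\psi/r$ almost everywhere on $(0,\rho_0)$. Let $\rho\le\rho_0$. Using the upper bound on $\psi'$ for $r\ge\rho$ and the lower bound for $r<\rho$, we get
\[
 (p-4)r\psi+2(\rho^2-r^2)\psi'\ge\Big((p-6)r+\frac{2(1-\veps)\rho^2}r\Big)\psi\ge(4+2\delta)\rho\,\psi .
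\]

Take $u_0=a\gamma_{\rho_0}$, with $a$ so large that $E(u_0)\le0$. Then $\rho(0)=\rho_0$, and $N(u)\ge\dav K/2$ at all times. Since $G_u\ge0$, \eqref{eq:rho} shows that $\dot\rho\ge\delta\dav/2$ whenever $\rho\le\rho_0$. Hence $\rho(t)\le\rho_0-\delta\dav|t|/2$ for all $t\le0$ in the interval of existence. As $\rho>0$, the solution does not extend to $t=-2\rho_0/(\delta\dav)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AK} J.~Albert and E.~Kahlil, \textit{On the well--posedness of the Cauchy problem for some nonlocal nonlinear Schr\"odinger equations.} Nonlinearity \textbf{30} (2017), 2308--2333.

\bibitem{BN} H.~Brezis and H.--M.~Nguyen, \textit{The Jacobian determinant revisited.} Invent. Math. \textbf{185} (2011), 17--54.

\bibitem{CS} L.~Caffarelli and L.~Silvestre, \textit{An extension problem related to the fractional Laplacian.} Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

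\bibitem{Caz} T.~Cazenave, \textit{Semilinear Schr\"odinger Equations.} Courant Lecture Notes in Mathematics \textbf{10}, American Mathematical Society, 2003.

\bibitem{CHoL} M.--R.~Choi, Y.~Hong, and Y.--R.~Lee, \textit{Global existence versus finite time blowup dichotomy for the dispersion managed NLS.} arXiv:2311.02905.

\bibitem{CHL} M.--R.~Choi, D.~Hundertmark, and Y.--R.~Lee, \textit{Well--posedness of dispersion managed nonlinear Schr\"odinger equations.} arXiv:2003.09076.

\bibitem{CLL} M.--R.~Choi, K.~Lee, and Y.--R.~Lee, \textit{Scattering for the dispersion managed nonlinear Schr\"odinger equation.} arXiv:2401.16717.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao, \textit{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation.} Math. Res. Lett. \textbf{9} (2002), 659--682.

\bibitem{GT} I.~Gabitov and S.~K.~Turitsyn, \textit{Averaged pulse dynamics in a cascaded transmission system with passive dispersion compensation.} Opt. Lett. \textbf{21} (1996), 327--329.

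\bibitem{Kato} T.~Kato, \textit{On nonlinear Schr\"odinger equations.} Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

\bibitem{KM} J.~Kawakami and J.~Murphy, \textit{Small and large data scattering for the dispersion--managed NLS.} arXiv:2407.11151.

\bibitem{KPV} C.~E.~Kenig, G.~Ponce, and L.~Vega, \textit{Oscillatory integrals and regularity of dispersive equations.} Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{KVZ} R.~Killip, M.~Vi\c{s}an, and X.~Zhang, \textit{Low regularity conservation laws for integrable PDE.} Geom. Funct. Anal. \textbf{28} (2018), 1062--1090.

\bibitem{Kow} M.~Kowalski, \textit{On ill--posedness for the Gabitov--Turitsyn equation.} arXiv:2510.11887.

\bibitem{LLR} J.~B.~Lee, S.~Lee, and L.~Roncal, \textit{Strichartz and local smoothing estimates for the fractional Schr\"odinger equations over fractal time.} arXiv:2508.16102.

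\bibitem{ZGJT} V.~Zharnitsky, E.~Grenier, C.~K.~R.~T.~Jones, and S.~K.~Turitsyn, \textit{Stabilizing effects of dispersion management.} Phys. D \textbf{152--153} (2001), 794--817.
\end{thebibliography}
\end{document}
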